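\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm d}
\newcommand{\dc}{\mathrm d^c}
\newcommand{\ddc}{\mathrm{dd}^c}
\newcommand{\D}{\mathbb D}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\fm}{\mathfrak m}
\newcommand{\dist}{\operatorname{dist}}

\title[Complete asymptotics of eigenvalues]{Complete asymptotics of Laplace eigenvalues on degenerations of K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
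For a one-parameter degeneration of compact K\"ahler manifolds with the induced metrics, we prove that every eigenvalue of the Laplacian has a complete asymptotic expansion in powers of $1/\log|s|^{-1}$. The expansion determines the eigenvalue up to a power of $|s|$, and for curves it converges. The leading coefficients of the small eigenvalues are the eigenvalues of an explicit graph Laplacian. Neither the dimension nor the singular fiber is restricted. This sharpens the two-sided bounds of Dai--Yoshikawa and Cao.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

Let $(X,\omega)$ be a K\"ahler manifold of dimension $n+1\ge2$. Let $\pi\colon X\to\D$ be a proper holomorphic surjection with connected fibers which is a submersion outside $X_0=\pi^{-1}(0)$. The divisor $X_0$ may be reducible and non-reduced. For $s\neq0$, denote by
\[0=\lambda_0(s)<\lambda_1(s)\le\lambda_2(s)\le\cdots\]
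the spectrum of the Laplacian of $(X_s,\omega|_{X_s})$.

A base change followed by normalization produces a reduced central fiber $Z$, say with $N$ irreducible components. Yoshikawa \cite{Yo} showed that each $\lambda_k(s)$ tends to the corresponding eigenvalue of $Z_{\rm reg}$ as $s\to0$ (see \cite{C1} for the K\"ahler setting). The positive eigenvalues with limit zero are $\lambda_1,\dots,\lambda_{N-1}$. They are called \emph{small}, and their order of magnitude is known.

\begin{theorem}[Cao \cite{C1}]\label{cao}
For $1\le k\le N-1$, the product $\lambda_k(s)\log|s|^{-1}$ stays between two positive constants as $s\to0$.
\end{theorem}

Dai and Yoshikawa \cite{DY} had proved this for curves with $X_0$ reduced. In that case they also showed that the product of all the rescaled small eigenvalues has a limit. For curves, Cao \cite[\S3.3]{C1} conjectured that each rescaled small eigenvalue converges to an eigenvalue of a weighted graph, as happens for hyperbolic surfaces \cite{Bu}.

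Our first result proves this in every dimension and identifies the weights. Take a semistable reduction $p\colon Y\to\D$, with $\mu\colon Y\to X$ and $\pi\circ\mu=p^d$. Put $\beta=\mu^*\omega$, $Y_0=\sum_{i\in I}D_i$, $D_{ij}=D_i\cap D_j$, and
\[V_i=\int_{D_i}\beta^n,\qquad c_{ij}=\int_{D_{ij}}\beta^{n-1}.\]
The set $H=\{i:V_i>0\}$ has $N$ elements \cite[\S2.1]{C1}. For $b\in\mathbb R^H$ define
\[\cE_H(b)=\min\Big\{\sum_{i<j}c_{ij}(a_i-a_j)^2:\ a\in\mathbb R^I,\ a|_H=b\Big\}.\]
This is the energy of the dual graph with its massless vertices eliminated. Let $0=\nu_0\le\dots\le\nu_{N-1}$ be the eigenvalues of $\cE_H$ relative to $\sum_{i\in H}V_ib_i^2$.

\begin{theorem}\label{lead}
For $1\le k\le N-1$ we have $\nu_k>0$ and
\[\lambda_k(s)=\frac{\pi n d\,\nu_k}{\log|s|^{-1}}+O\Big(\frac1{\log^2|s|^{-1}}\Big).\]
\end{theorem}

This is the first term of an expansion to all orders, which exists for the whole spectrum.

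\begin{theorem}[Main theorem]\label{main}
For every $k\ge0$ there are real numbers $\lambda_{k,0},\lambda_{k,1},\dots$ and constants $C,s_0>0$ such that
\[\Big|\lambda_k(s)-\sum_{j<m}\frac{\lambda_{k,j}}{(\log|s|^{-1})^j}\Big|\le\frac{C^m\,m!}{(\log|s|^{-1})^m}\]
for all $m\ge1$ and $0<|s|<s_0$. In particular, for some $\varepsilon,\alpha>0$,
\[\lambda_k(s)=\sum_{j\le\varepsilon\log|s|^{-1}}\frac{\lambda_{k,j}}{(\log|s|^{-1})^j}+O(|s|^\alpha).\]
If $n=1$, the series converges for small $s$, and its sum is $\lambda_k(s)+O(|s|^\alpha)$.
\end{theorem}

\begin{remark}
The error in Theorem \ref{lead} cannot be improved in general. Multiplying $\pi$ by a constant $c$ changes $\lambda_{k,2}$ by $-\lambda_{k,1}\log|c|$.
\end{remark}

\begin{remark}
If $X_0$ is reduced, the leading coefficients can be read off from intersection numbers on $X$ (Corollary \ref{reduced}). For curves, the same intersection matrix appears in Cao's asymptotics of the Archimedean height pairing \cite{C2}. Series in inverse powers of a logarithm are classical for domains with small holes or thin tubes \cite{MNP,WHK}. We do not use those results.
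\end{remark}

Here is an outline of the proofs. The leading term comes from pairing eigenfunctions with the logarithmic potentials of the $D_i$. The expansion is harder, because $\beta$ degenerates on $Y_0$, and components of volume zero still conduct. We do not construct its terms one at a time. We bound instead all divided differences of the resolvent in the variable $1/\log|s|^{-1}$.

The regularity this requires comes from an auxiliary Monge--Amp\`ere equation, which approximates solutions of the linear equation by quasi-plurisubharmonic functions without any curvature assumption. Comparing these two equations is an idea of Guo--Phong--Sturm \cite{GPS} and Guedj--T\^o \cite{GT}, and it also underlies \cite{C1}. The approximations are almost affine along the necks of the degeneration. Their slopes on different fibers satisfy a linear inequality, which can be iterated.

Section \ref{s1} computes the leading term. Section \ref{s2} proves the linear inequality, and Section \ref{s3} deduces the main theorem. Section \ref{s4} contains explicit formulas and the questions left open.

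\subsection*{Notation and conventions}
As in \cite{C1}, $\ddc=\sqrt{-1}\partial\bar\partial$ and $\Delta u=-n\,\ddc u\wedge\omega^{n-1}/\omega^n$, and $L^2$ norms use $\omega^n$. The letters $C,c$ denote positive constants which depend only on the degeneration and on choices made once.

Semistable reductions \cite{KKMS} are taken projective over $X$. After shrinking the disk, $Y$ thus has a K\"ahler form $\gamma\ge\beta$. For $s=t^d\ne0$, the fiber $(Y_t,\beta)$ is isometric to $(X_s,\omega)$. We write
\[L=L(t)=\log|t|^{-2},\qquad \tau=1/L.\]

We use the uniform Sobolev inequality $\|u\|_{L^{r_0}}\le C\|u\|_{W^{1,2}}$ on $(Y_t,\beta)$, for some $r_0>2$ \cite[Lemma 3.2]{To}, \cite[\S1.3]{C1}. By Moser iteration, normalized eigenfunctions with bounded eigenvalue are uniformly bounded.

\section{The leading term}\label{s1}

In this section we identify the limits of the rescaled small eigenvalues. The error term in Theorem \ref{lead} will then follow from Theorem \ref{main}.

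\begin{theorem}\label{limit}
For $0\le k\le N-1$, we have $L\lambda_k(t^d)\to2\pi n\nu_k$ as $t\to0$.
\end{theorem}

\subsection{Geometry of a semistable model}\label{geom}
Let $\sigma_i$ be the canonical section of $\mathcal O(D_i)$. Choose Hermitian metrics so that the functions $\phi_i=-\log|\sigma_i|^2$ satisfy $\sum_i\phi_i=\log|p|^{-2}$. The forms $\theta_i=\ddc\phi_i$ extend smoothly to $Y$, represent $2\pi c_1(D_i)$, and sum to zero. Hence
\begin{equation}\label{inter}
\int_{D_i}\theta_j\wedge\beta^{n-1}=2\pi c_{ij}\quad(i\ne j),\qquad
\int_{D_j}\theta_j\wedge\beta^{n-1}=-2\pi\sum_{i\ne j}c_{ij}.
\end{equation}
Cover $Y_0$ by finitely many charts $U_\alpha$ in which $p=z_0\cdots z_h$, each relatively compact in a larger such chart.

\emph{Transport to nearby fibers.} The following is a variant of the retractions in \cite[\S6]{DY} and \cite[\S2.2]{C1}. Let
\[\Omega_i=\{x\in D_i:\ \phi_k(x)<L/(4n+8)\text{ for all }k\ne i\}.\]
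In a chart with $D_i=\{z_0=0\}$, consider the holomorphic map to $Y_t$ given by
\[\Phi_i^\alpha(z_1,\dots,z_n)=(t/(z_1\cdots z_h),z_1,\dots,z_n).\]
Near $\Omega_i$ it is within $O(e^{-L/4})$ of the inclusion in $C^2$. So $Y_t$ is a graph over $\Omega_i$ in a fixed tubular neighborhood of $D_i$. This defines an embedding $\Phi_i\colon\Omega_i\to Y_t$. Locally $\Phi_i=\Phi_i^\alpha\circ\Psi$, with $\Psi$ within $O(e^{-L/4})$ of the identity in $C^1$.

Pulling back by $\Phi_i$ therefore changes the complex structure, and any fixed smooth form, by $O(e^{-L/4})$. The sets $\Phi_i(\Omega_i)$ are disjoint. Since $\int_{Y_t}\gamma^n=\sum_i\int_{D_i}\gamma^n$, their complement has $\gamma$-volume $O(e^{-cL})$.

\emph{Three types of components.} We call $D_i$ \emph{heavy}, \emph{fibered} or \emph{null} according as $\dim\mu(D_i)$ is $n$, $n-1$ or smaller. The heavy components are those with $i\in H$. On a null component $\beta^{n-1}=0$.

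Let $D_i$ be fibered. Let $B_i\subset\mu(D_i)$ be the union of the singular set of $\mu(D_i)$, the images of the triple intersections in $D_i$, and the images of the sets where $\mu|_{D_i}$ or some $\mu|_{D_{ij}}$ has rank less than $n-1$. It is analytic of dimension at most $n-2$.

The connected components $\Gamma$ of the fibers of $\mu|_{D_i}$ over $\mu(D_i)\setminus B_i$ are smooth compact curves. They form a connected finite covering $\cB_i$ of $\mu(D_i)\setminus B_i$, so they are all homologous. They are transverse to the $D_{ij}$, and we call the points of $\Gamma\cap\bigcup_jD_{ij}$ \emph{marked}. Give $\cB_i$ the measure $\dd\Gamma$ pulled back from $\omega^{n-1}$. For a $2$-form $\eta$ and a function $g$,
\begin{equation}\label{fubini}
\int_{D_i}\eta\wedge\beta^{n-1}=\int_{\cB_i}\Big(\int_\Gamma\eta\Big)\dd\Gamma,\qquad
\int_{D_{ij}}g\,\beta^{n-1}=\int_{\cB_i}\sum_{x\in\Gamma\cap D_{ij}}g(x)\,\dd\Gamma.
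\end{equation}

\subsection{Proof of Theorem \ref{limit}}
Let $u_t$ be a normalized eigenfunction for $\lambda_k$. Both $u_t$ and $L\lambda_k$ are bounded, the latter by Theorem \ref{cao}. Along a subsequence of any sequence $t\to0$, we may assume that $L\lambda_k\to\kappa$ and that $u_t\circ\Phi_i\to u_i$ weakly-$*$ in $L^\infty(D_i)$.

The energy of $u_t$ tends to zero. On a heavy component, $\beta$ is K\"ahler on a connected Zariski open set. So $u_i$ is a constant $a_i$, and the convergence is strong in $L^2$.

On a fibered component, Stokes' formula and the Cauchy--Schwarz inequality give $\int u_i\,\dd\eta\wedge\beta^{n-1}=0$ for all test $1$-forms $\eta$ supported away from the $D_{ij}$. Thus $u_i$ is constant on almost every $\Gamma$. Let $a_i$ be its mean over $\cB_i$. On a null component put $a_i=0$. Since $\int_\Gamma\theta_j$ does not depend on $\Gamma$, in all three cases
\[\int_{D_i}u_i\,\theta_j\wedge\beta^{n-1}=a_i\int_{D_i}\theta_j\wedge\beta^{n-1}.\]

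Green's formula on $Y_t$ reads
\[L\lambda_k\int_{Y_t}u_t\,\frac{\phi_j}{L}\,\beta^n=-n\int_{Y_t}u_t\,\theta_j\wedge\beta^{n-1}.\]
The function $\phi_j/L$ is bounded, and its pull-back by $\Phi_i$ tends to $\delta_{ij}$ almost everywhere. Passing to the limit and using \eqref{inter}, we get
\[\kappa V_ja_j=2\pi n\sum_{i\ne j}c_{ij}(a_j-a_i)\qquad(j\in I).\]
The equations with $j\notin H$ say that $a$ realizes the minimum in $\cE_H(a|_H)$. The others then say that $a|_H$ is an eigenvector of $\cE_H$ with eigenvalue $\kappa/2\pi n$.

Apply this to orthonormal eigenfunctions for $\lambda_0,\dots,\lambda_{N-1}$ simultaneously. By strong convergence, the resulting $N$ vectors are orthonormal for $\sum V_ib_i^2$. So the limits are $2\pi n\nu_0,\dots,2\pi n\nu_{N-1}$, whatever the subsequence. \qed

\section{A uniform estimate for the resolvents}\label{s2}

The goal of this section is Proposition \ref{key}, an estimate for linear combinations of resolvents taken on different fibers.

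We first choose the model. Let $S$ be the singular set of $(X_0)_{\rm red}$. Take a log resolution of $X_0$ which is an isomorphism over $X\setminus S$ and makes the ideal of $S$ invertible. Then perform the base change and toroidal modifications of \cite{KKMS}. Over $X\setminus S$, the map $\mu$ is finite and $Y_0$ is smooth.

The ideal of $S$ pulls back to $\mathcal O(-\sum e_kD_k)$, where $e_k>0$ exactly for $k\notin H$. As $Y_0$ has normal crossings, distinct heavy components are disjoint. Gluing local generators of this ideal as in \cite[Lemma 2.1]{DP} gives a function $\psi$ on $Y$ with
\begin{equation}\label{psi}
\ddc\psi\ge-C\beta,\qquad \psi+\sum e_k\phi_k\ \text{ smooth}.
\end{equation}

Next we move the resolvents to the fixed space $\cH=\bigoplus_{i\in H}L^2(D_i,\beta^n)$. On $\Omega_i^*=\Omega_i\cap\{\beta^n\ge e^{-L/8}\gamma^n\}$ we have $\Phi_i^*\beta^n=J\beta^n$ with $J=1+O(e^{-L/8})$. Define a partial isometry $\iota_t\colon\cH\to L^2(Y_t)$ by $\iota_tF=(J^{-1/2}F)\circ\Phi_i^{-1}$ on $\Phi_i(\Omega_i^*)$, $i\in H$, and by zero elsewhere. The sets discarded in $D_i$ and in $Y_t$ have $\beta$-volume $O(e^{-cL})$. Put
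\[R(t)=\iota_t^*(\Delta+1)^{-1}\iota_t.\]

Now let $L$ be a large number, and let $t_0,\dots,t_m$ be points with $L_a=L(t_a)\in[L,32L]$. Let $\ell$ be a parameter with $\ell_0\le\ell\le\epsilon L$, where $\ell_0$ is a large constant and $\epsilon$ a small one. A quantity is \emph{negligible} if it is at most $CL^Ce^{-c\ell}$ in absolute value, with constants independent of $m$. We write $A\doteq B$ if $A-B$ is negligible, and $A\preceq B$ if $A\le CB$ up to a negligible term. Finally, let
\[\cQ=\bigoplus_{i\ne j}L^2(D_{ij},\beta^{n-1}),\]
the sum being over ordered pairs.

\begin{proposition}\label{key}
Let $F\in\cH$ with $|F|\le1$. There are $q_0,\dots,q_m\in\cQ$ such that, for all real $\rho_a$ with $\sum|\rho_a|\le1$,
\[\Big\|\sum\rho_aR(t_a)F\Big\|+\Big\|\sum\rho_aL_aq_a\Big\|
\le\Lambda\Big(\Big|\sum\rho_a\Big|\,\|F\|+\Big\|\sum\rho_aq_a\Big\|\Big)\]
up to a negligible term. Here $\Lambda=C\ell$. If $n=1$, one can take $\Lambda=C$.
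\end{proposition}

Throughout the proof, $\ell'=\ell/(100n)$ and $\delta=e^{-\ell'}$.

\subsection{Approximation by an auxiliary Monge--Amp\`ere equation}

\begin{lemma}\label{MA}
Let $(M,\beta)$ be a compact K\"ahler manifold with $V=\int\beta^n$. Let $G$ be smooth with $|G|\le2$, and let $0<\delta\le1$. There is a smooth $v$ with $|v|\le2$, $\ddc v\ge-\delta^{-1}\beta$, and
\[\|(\Delta+1)v-G\|_{L^1}+\|v-(\Delta+1)^{-1}G\|_{L^2}^2\le CV\delta,\]
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
The Aubin--Yau theorem \cite{Au,Ya} gives a smooth $v$ with $\beta+\delta\ddc v>0$ and
\[(\beta+\delta\ddc v)^n=e^{\delta(v-G)}\beta^n.\]
By the maximum principle, $|v|\le2$. By the inequality between arithmetic and geometric means,
\[1-\tfrac\delta n\Delta v\ge e^{\delta(v-G)/n}\ge1+\tfrac\delta n(v-G).\]
So $g=G-(\Delta+1)v\ge0$. Since $\int e^{\delta(v-G)}\beta^n=V$,
\[\int g\,\beta^n=\delta^{-1}\int\big(e^{\delta(v-G)}-1-\delta(v-G)\big)\beta^n\le CV\delta.\]
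Finally $w=(\Delta+1)^{-1}G-v$ satisfies $|w|\le4$ and $\int w^2\beta^n\le\int wg\,\beta^n$.
\end{proof}

Fix one $t=t_a$. Apply the lemma on $Y_t$ to a smooth $G$ with $|G|\le2$ and $\|G-\iota_tF\|_{L^2}\le\delta$. For every measurable $A\subset Y_t$ we obtain
\begin{equation}\label{small}
\int_A|\ddc v\wedge\beta^{n-1}|\le C\delta+C\int_A\beta^n.
\end{equation}

In a chart, let $\omega_{\log}$ be the flat metric in the coordinates $\log z_1,\dots,\log z_h$, $z_{h+1},\dots,z_n$. On $Y_t$ we have $\gamma\le C\omega_{\log}$. The part of $Y_t$ in the chart is covered by $O(L^n)$ boxes of fixed size in these coordinates (the log scales of \cite{Li}). On each doubled box, $|v|\le2$ and $\ddc v\ge-C\delta^{-1}\omega_{\log}$. Integration by parts against cut-off functions gives
\begin{equation}\label{mass}
\int\big(|\ddc v|_{\omega_{\log}}+|\dd v|^2_{\omega_{\log}}\big)\,\omega_{\log}^n\le CL^n\delta^{-1}.
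\end{equation}
The same argument applies on each slice $\{z_1=\text{const}\}$.

On $W_i=\{x\in D_i:\phi_k\le\ell+5\text{ for }k\ne i\}$ put $f=v\circ\Phi_i$, and locally put $f^\alpha=v\circ\Phi_i^\alpha$. Here $\gamma$ and $\omega_{\log}$ agree up to a factor $e^{C\ell}$. For $\epsilon$ small, \eqref{mass} and \S\ref{geom} therefore give
\begin{equation}\label{transport}
\|\dd f\|_{L^2(W_i,\gamma)}=O(e^{L/10}),\qquad \|f-f^\alpha\|_{L^1(\gamma)}=O(e^{-L/5}).
\end{equation}
Transporting the estimate for $(\Delta+1)v-G$ by $\Phi_i$, we get
\begin{equation}\label{weak}
\int_{D_i}\big(n\,\dd f\wedge\dc g\wedge\beta^{n-1}+fg\,\beta^n\big)\doteq\int_{D_i}Fg\,\beta^n
\end{equation}
for $g=O(1)$ supported in $W_i$ with $\|\dd g\|_{L^2(\gamma)}=O(e^{L/10})$. Also, $R(t)F=O(1)$, and $R(t)F-f$ has negligible norm in $L^2(W_i,\beta^n)$ for $i\in H$.

\subsection{Behavior along the necks}
Fix a smooth non-increasing function $\chi_0$, equal to $1$ on $(-\infty,-1]$ and to $0$ on $[1,\infty)$, with $\chi_0'$ even. On $D_i$ put $\chi=\prod_{k\ne i}\chi_0(\phi_k-\ell)$.

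For $j\neq i$ write $\xi=\phi_j-\ell$. The \emph{collar} of $D_{ij}$ in $D_i$ is the set where $|\xi|\le4$ and $\phi_k\le\ell'$ for $k\ne i,j$. Let $\fm_{ij}$ be the restriction to it of the measure $\dd\phi_j\wedge\dc\phi_j\wedge\beta^{n-1}$.

Call a function \emph{tame} if it is $O(1)$ with Lipschitz constant $O(\delta^{-2})$. We extend tame functions on $D_{ij}$ to tame functions on $Y$. The collar lies within $O(e^{-\ell/2})$ of $D_{ij}$, so on it the choice of extension has a negligible effect.

\begin{lemma}\label{collar}
For tame $g(x,\xi)$,
\[\int g\,\dd\fm_{ij}\doteq2\pi\int_{D_{ij}}\Big(\int_{-4}^4g\,\dd\xi\Big)\beta^{n-1}.\]
Up to measures of negligible total variation on $D_i$,
\[\ddc\chi\wedge\beta^{n-1}=\sum_j\chi_0''(\xi)\fm_{ij},\]
and, if $i\in H$,
\[\dd\chi\wedge\dc\psi\wedge\beta^{n-1}=\sum_je_j|\chi_0'(\xi)|\fm_{ij}.\]
\end{lemma}

\begin{proof}
Take a chart with $D_i=\{z_0=0\}$ and $D_j=\{z_1=0\}$. Put $y=(z_2,\dots,z_n)$, and let $\beta_0$ be the pull-back of $\beta|_{D_{ij}}$ by $y$. Consider the part of $W_i$ where $|\xi|\le4$. It has $\omega_{\log}$-volume $O(\ell^n)$.

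There, with respect to $\omega_{\log}$, we have $\beta=\beta_0+O(e^{-\ell/2})$. Up to $O(e^{-\ell/2})$ in $C^2$, the functions $\phi_j+\log|z_1|^2$ and $\phi_k$ ($k\ne i,j$) depend only on $y$. So does $\psi+e_j\phi_j$ if $i\in H$.

Wedging with $\beta_0^{n-1}$ kills every term containing $\dd y$ or $\dd\bar y$. The set of $y$ where some $\phi_k>\ell'$ has $\beta_0^{n-1}$-measure $O(\delta)$. The three formulas now follow from
$\sqrt{-1}\,\dd\log z_1\wedge\dd\log\bar z_1=|\dd\log|z_1|^2|\,\dd\arg z_1$.
\end{proof}

\begin{lemma}\label{neck}
There are functions $b_{ij},q_{ij}$ on $D_{ij}$, with $b_{ij}$ and $L_aq_{ij}$ tame, such that
\begin{gather}
\int|f-b_{ij}-q_{ij}\xi|\,\dd\fm_{ij}\doteq0,\label{affine}\\
q_{ji}=-q_{ij},\qquad L_aq_{ij}=b_{ji}-b_{ij}+\ell_{ij}q_{ij},\label{match}
\end{gather}
where $\ell_{ij}=2\ell+\sum_{k\ne i,j}\min(\phi_k,\ell')$.
\end{lemma}

\begin{proof}
Use the chart of the preceding proof. On $Y_t$ we have $\dd z_0=-z_0\sum_{k=1}^h\dd\log z_k$. Hence on the neck $\{|z_0|,|z_1|\le e^{-\ell/4}\}$ we have $\beta=\beta_0+O(e^{-\ell/4})$ with respect to $\omega_{\log}$.

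The slice $A_y$ of the neck over $y$ is a cylinder of length $O(L)$, with axial coordinate $\sigma=-\log|z_1|^2$. Let $M(y)=\int_{A_y}|\ddc v|$. Since $\beta_0^n=0$, the estimates \eqref{small} and \eqref{mass} give
\begin{equation}\label{slice}
\int M(y)\,\beta_0^{n-1}\doteq0.
\end{equation}

Restrict to those $y$ with $\phi_k\le\ell'+1$ for $k\neq i,j$. Let $\bar v(\sigma)$ be the circular mean of $v$ on $A_y$. Let $l_y(\sigma)$ be the affine function which agrees with $\bar v$ at $\sigma=\ell$ and $\sigma=L_a/2$. As $\int|\bar v''|\le CM(y)$, we have $|\bar v-l_y|\le CLM(y)$.

To treat $v-\bar v$, use the Green kernel of the infinite cylinder with its zeroth Fourier mode removed. This kernel is uniformly bounded in $L^1$ on circles. So the potential of the Laplacian of $v|_{A_y}$ is $O(M(y))$ in $L^1$ on every circle. Subtracting it from $v-\bar v$ leaves a harmonic function with zero circular means, which decays exponentially away from the ends. Thus on every circle at distance at least $\ell/3$ from the ends,
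\begin{equation}\label{circle}
\int|v-l_y|\,\dd\arg z_1\le C\big(LM(y)+e^{-c\ell}\big).
\end{equation}
These circles cover the regions $|\phi_j-\ell|\le5$ and $|\phi_i-\ell|\le5$.

Up to $O(e^{-\ell/4})$ we can write $l_y=b(y)+q(y)(\phi_j-\ell)$, with $b$ and $L_aq$ bounded. These coefficients are formed from means of $v$ at two fixed values of $|z_1|$ and from a fixed smooth function of $y$. By the slice version of \eqref{mass}, the gradients of $b$ and $L_aq$ have $L^1$ norm at most $CL^C\delta^{-1}$. Extend them by zero and mollify at scale $\delta^2$. They become tame, and the change is negligible in $L^1$ on the set where all $\phi_k\le\ell'+\frac12$ ($k\ne i,j$).

Now \eqref{slice}, \eqref{circle} and \eqref{transport} give \eqref{affine} in this chart. On $Y_t$ we have
\[\phi_j-\ell=\Big(L_a-2\ell-\sum_{k\ne i,j}\phi_k\Big)-(\phi_i-\ell).\]
So \eqref{affine} also holds on the collar in $D_j$, with $b_{ji}$ and $q_{ji}$ defined by \eqref{match}. Gluing the local coefficients by a partition of unity on $D_{ij}$ preserves all these properties.
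\end{proof}

\subsection{Fibered components}\label{fibered}
Let $D_i$ be fibered. Call $\Gamma\in\cB_i$ \emph{good} if $\dist(\mu(\Gamma),B_i)\ge\delta^{1/K}$, where $K$ is a large constant. Since $\dim B_i\le n-2$, the other curves have negligible measure.

By \L ojasiewicz's inequality, the largest $(n-1)$-minors of the differentials of $\mu|_{D_i}$ and $\mu|_{D_{ij}}$ are bounded below by a fixed power of $\dist(\mu(\cdot),B_i)$. For $K$ large, the inverse function theorem then gives two properties of good curves.
\begin{enumerate}
\item Every point of $\Gamma$ has a disk neighborhood in $\Gamma$ which lies in a chart and contains the intrinsic ball of radius $\delta$. By Stokes' formula, a simple loop of length $l<\delta$ thus bounds a disk of area at most $Cl^2$.
\item Near a marked point $x\in D_{ij}$, the curve contains a graph $y=y(z_1)$, $|z_1|<\delta$, with $|y'|\le\delta^{-1/2}$, on which $\phi_k\le\ell'$ for $k\ne i,j$. These graphs are disjoint. Outside them, $\phi_k<\ell-5$ for all $k\ne i$.
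\end{enumerate}
So the collars meet a good curve in one annulus around each marked point. On that annulus, tame functions and $\xi+\log|z_1|^2$ are constant up to negligible errors. For the latter this holds in $C^1$ with respect to $\log z_1$.

We say that $g\in\cQ$ is \emph{balanced} if, for every fibered $D_i$,
\[\int_{\cB_i}\Big|\sum_j\sum_{x\in\Gamma\cap D_{ij}}g_{ij}(x)\Big|\,\dd\Gamma\doteq0.\]

\begin{lemma}\label{balance}
The element $q=(q_{ij})$ of Lemma \ref{neck} is balanced.
\end{lemma}

\begin{proof}
We have $\int(b+q\xi)\chi_0''\,\dd\xi=q$. By Lemma \ref{collar}, \eqref{affine} and \eqref{fubini}, the function $\Gamma\mapsto\int_\Gamma f\,\ddc\chi$ therefore equals $2\pi\sum_j\sum_xq_{ij}(x)$ on good curves, up to a negligible error in $L^1(\dd\Gamma)$.

Take a partition of unity $\eta_\alpha$ subordinate to the charts. By \eqref{transport}, we may replace $f$ by $f^\alpha$ in $\int_\Gamma f\,\ddc(\eta_\alpha\chi)$, with a negligible error in $L^1(\dd\Gamma)$. Integrating by parts on $\Gamma$ gives
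\[\int_{\cB_i}\Big|\int_\Gamma f\,\ddc\chi\Big|\dd\Gamma\preceq\sum_\alpha\int_{W_i}\eta_\alpha|\ddc f^\alpha\wedge\beta^{n-1}|.\]
The maps $\Phi_i^\alpha$ are holomorphic. Their images have $\beta$-volume $O(e^{-L/4})$, because $\beta^n=0$ on $D_i$. So the right side is negligible by \eqref{small} and \eqref{mass}.
\end{proof}

The curves $\Gamma$ may degenerate, but the next lemma shows that this costs only a logarithm. Its last step is Maz'ya's level set argument \cite{Ma}.

\begin{lemma}\label{curve}
Let $\Gamma$ be a smooth compact connected curve of area $A$ in a compact K\"ahler manifold $(D,\gamma)$, and let $0<r<\frac12$. Suppose that every simple loop in $\Gamma$ of length $l<r$ bounds a disk of area at most $C_0l^2$. If $g\in C^\infty(\Gamma)$ takes constant values $g_1<g_2$ on two sets of area at least $r^2$, then
\[(g_2-g_1)^2\le C\log(1/r)\int_\Gamma\dd g\wedge\dc g,\]
where $C$ depends only on $D,\gamma,A,C_0$.
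\end{lemma}

\begin{proof}
For a regular value $x\in(g_1,g_2)$, let $a(x)$ be the area of $\{g<x\}$ and $l(x)$ the length of its boundary.

First, $l(x)\ge cr$. Otherwise the boundary circles bound disks of total area less than $r^2$. These disks are nested or disjoint, so the complement of their union is connected. It lies in one of the sets $\{g<x\}$, $\{g>x\}$. The other set then has area less than $r^2$, a contradiction.

Second, $\dist(a(x),P)\le Cl(x)^2$ for a finite set $P\ni0$ depending only on $D,\gamma,A$. We may assume that $l(x)$ is small. Coning off the boundary circles inside geodesic balls of $D$ gives an integral cycle of bounded mass. Its $\gamma$-period is within $Cl(x)^2$ of $a(x)$. Integral cycles of bounded mass represent only finitely many real homology classes, which proves the claim.

The coarea formula gives $l(x)^2\le a'(x)\int_{\{g=x\}}|\nabla g|$ for almost every $x$. By the Cauchy--Schwarz inequality,
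\[(g_2-g_1)^2\le C\int_\Gamma\dd g\wedge\dc g\cdot\int_0^A\frac{\dd a}{\max(r^2,\dist(a,P))}.\]
The last integral is $O(\log(1/r))$.
\end{proof}

\subsection{A trace estimate}
For a function $f$ on the disjoint union of the $W_i$, put
\[\|f\|_\chi^2=\sum_i\int_{D_i}\chi\,\big(n\,\dd f\wedge\dc f\wedge\beta^{n-1}+f^2\beta^n\big).\]

\begin{lemma}\label{trace}
Suppose that $f=O(1)$ satisfies \eqref{affine} with tame $b,q$. If $g\in\cQ$ is $O(1)$ and balanced, then
\[|\langle g,b\rangle|\preceq\|g\|\big(\ell^{1/2}\|f\|_\chi+\|q\|\big).\]
\end{lemma}

\begin{proof}
We estimate the terms $\sum_j\int_{D_{ij}}g_{ij}b_{ij}\beta^{n-1}$ for each $i$. Null components contribute nothing.

\emph{Heavy components.} On the support of $\chi$, the weight $e^{\psi/\ell}$ lies between two positive constants. By Stokes' formula, Cauchy--Schwarz and \eqref{psi},
\begin{align*}
&\int_{D_i}f^2e^{\psi/\ell}\,\dd\chi\wedge\dc\psi\wedge\beta^{n-1}\\
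&\quad=-\int_{D_i}\chi e^{\psi/\ell}\big(2f\,\dd f\wedge\dc\psi+\ell^{-1}f^2\dd\psi\wedge\dc\psi+f^2\ddc\psi\big)\wedge\beta^{n-1}\\
&\quad\le\int_{D_i}\chi e^{\psi/\ell}\big(\ell\,\dd f\wedge\dc f+Cf^2\beta\big)\wedge\beta^{n-1}\le C\ell\|f\|_\chi^2.
\end{align*}
Every $D_j$ meeting $D_i$ has $e_j>0$, and $\int(b+q\xi)^2|\chi_0'|\,\dd\xi\ge b^2$. Hence Lemma \ref{collar} and \eqref{affine} give $\sum_j\|b_{ij}\|^2\preceq\ell\|f\|_\chi^2$.

\emph{Fibered components.} Let $\Gamma$ be good. Around each marked point $x$, take a round annulus of fixed modulus in the coordinate $z_1$, on which $-4<\xi<-1$. Let $\bar f_x$ be the mean of $f$ on it in the coordinate $\log z_1$.

Use a cut-off function on each annulus to replace $f$ by the constant $\bar f_x$ on the inner disk. By the Poincar\'e inequality on the annuli, the new function has energy at most $C\int_\Gamma\chi\,\dd f\wedge\dc f$. The inner disks have area at least $ce^{-\ell}$. Lemma \ref{curve}, with $r=ce^{-\ell/2}$, gives for any two marked points
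\[|\bar f_x-\bar f_{x'}|^2\le C\ell\int_\Gamma\chi\,\dd f\wedge\dc f.\]

By \eqref{affine}, $\bar f_x=b_{ij}(x)+O(|q_{ij}(x)|)$, up to a bounded error which is negligible in $L^1(\dd\Gamma)$ and hence in $L^2(\dd\Gamma)$. Let $k(\Gamma)$ be the average of the $\bar f_x$ if $\Gamma$ is good and has marked points, and zero otherwise. By \eqref{fubini},
\[\sum_j\|b_{ij}-k\|^2\preceq\ell\|f\|_\chi^2+\|q\|^2.\]
Since $k=O(1)$ and $g$ is balanced, $\sum_j\int_{D_{ij}}g_{ij}k\,\beta^{n-1}$ is negligible. The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{key}}
Let $f_a,b_a,q_a$ be the objects attached above to $t_a$. Put $\rho=\sum\rho_a$ and
\[f=\sum\rho_af_a,\quad b=\sum\rho_ab_a,\quad q=\sum\rho_aq_a,\quad w=\sum\rho_aL_aq_a.\]
By linearity, \eqref{affine} holds for $f,b,q$, and \eqref{weak} holds with $\rho F$ in place of $F$. Both $q$ and $w$ are $O(1)$ and balanced. Moreover, $\|\sum\rho_aR(t_a)F\|\preceq\|f\|_\chi$.

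Take $g=\chi f$ in \eqref{weak} and integrate by parts:
\[\|f\|_\chi^2\doteq\rho\sum_i\int_{D_i}\chi Ff\,\beta^n+\frac n2\sum_i\int_{D_i}f^2\,\ddc\chi\wedge\beta^{n-1}.\]
We have $\int(b+q\xi)^2\chi_0''\,\dd\xi=2bq$. By Lemma \ref{collar} and \eqref{affine}, the last term is therefore $2\pi n\langle q,b\rangle$, up to a negligible error. Lemma \ref{trace} now gives
\begin{equation}\label{energy}
\|f\|_\chi\preceq|\rho|\,\|F\|+\ell^{1/2}\|q\|.
\end{equation}
By \eqref{match}, $w_{ji}=-w_{ij}$ and $w_{ij}=b_{ji}-b_{ij}+\ell_{ij}q_{ij}$. Thus
\begin{equation}\label{wnorm}
\|w\|^2=-2\langle w,b\rangle+\langle w,(\ell_{ij}q_{ij})\rangle.
\end{equation}
Since $|\ell_{ij}|\le C\ell$, Lemma \ref{trace} yields $\|w\|\preceq\ell^{1/2}\|f\|_\chi+\ell\|q\|$. Together with \eqref{energy}, this proves the proposition with $\Lambda=C\ell$.

Now let $n=1$. On each curve $D_i$ solve
\[-\ddc f^*+f^*\beta=\rho F\beta+2\pi\sum_j\sum_{x\in D_{ij}}q_{ij}(x)\delta_x.\]
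If $D_i$ is not heavy, then $\beta=0$ on it. In that case we first subtract from the $q_{ij}(x)$ their mean, which is negligible because $q$ is balanced, and we normalize $f^*$ to have mean zero.

Put $T=|\rho|\,\|F\|+\|q\|$. After its logarithmic poles are subtracted, $f^*$ is $O(T)$ in $W^{2,2}\subset C^{1/2}$. Hence $\|f^*\|_{\cH}\le CT$. Also $f^*=O(1)$ on $W_i$, because $q=O(1/L)$. On the collars $f^*\doteq b^*+q\xi$, with $\|b^*-\ell q\|\le CT$.

The difference $f-f^*$ satisfies \eqref{weak} with zero right side, and \eqref{affine} with coefficients $(b-b^*,0)$. The proof of \eqref{energy} shows that $\|f-f^*\|_\chi\doteq0$. Lemma \ref{trace} then gives $\langle w,b-b^*\rangle\doteq0$.

There are no triple points, so $\ell_{ij}=2\ell+O(1)$. The terms containing $\ell$ therefore cancel in \eqref{wnorm}, and $\|w\|\preceq T$. Also $\|\sum\rho_aR(t_a)F\|\preceq\|f^*\|_\cH\le CT$. \qed

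\section{The complete expansion}\label{s3}

In this section we expand the resolvent in operator norm and deduce Theorem \ref{main}. Let $\cG$ be the class of functions $g(t)$, defined for small $t\ne0$ with values in a Banach space, for which there are $g_0,g_1,\dots$ and $C$ such that
\begin{equation}\label{gevrey}
\Big\|g(t)-\sum_{j<m}g_j\tau^j\Big\|\le(Cm\tau)^m\qquad\text{for all }m\ge1.
\end{equation}
Then $\|g_m\|\le(Cm)^m$ for $m\ge1$. Choosing $m$ near $L/(eC)$ shows that the elements of $\cG$ with all coefficients zero are exactly the functions which are $O(e^{-cL})$.

\begin{theorem}\label{resolvent}
The function $R(t)$ belongs to $\cG$ for the operator norm on $\cH$. If $n=1$, its coefficients satisfy $\|R_m\|\le C^{m+1}$.
\end{theorem}

\subsection{Divided differences}
Put $\tau_a=1/L_a$ and
\[R[t_0,\dots,t_m]=\sum_aR(t_a)\prod_{b\ne a}(\tau_a-\tau_b)^{-1}.\]

\begin{lemma}\label{divided}
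In the setting of Proposition \ref{key}, suppose that $|\tau_a-\tau_b|\ge|a-b|/(16(m+1)L)$ for all $a,b$. Then
\[\|R[t_0,\dots,t_m]\|\le(2\Lambda)^{m+1}+C^{m+1}L^{m+C}e^{-c\ell}.\]
\end{lemma}

\begin{proof}
Let $k\le m$. The coefficients of the divided difference at $\tau_0,\dots,\tau_k$ sum to $1$ if $k=0$ and to $0$ otherwise. The sum of their absolute values is at most
\[(32(m+1)L)^k/k!\le C^{m+1}L^k.\]

First let $|F|\le1$. Let $q^{(k)}$ and $w^{(k)}$ be these divided differences of $q_a$ and of $w_a=L_aq_a$, and put $w^{(-1)}=0$. Since $q_a=\tau_aw_a$, Leibniz's rule gives
\[q^{(k)}=\tau_kw^{(k)}+w^{(k-1)}.\]
We may assume that $\epsilon$ is so small that $2\Lambda\le L$. Applying Proposition \ref{key} and absorbing the term $\Lambda\tau_k\|w^{(k)}\|$, we get
\[\|R[t_0,\dots,t_k]F\|+\|w^{(k)}\|\le2\Lambda\big(\delta_{k0}\|F\|+\|w^{(k-1)}\|\big)+C^{m+1}L^{k+C}e^{-c\ell}.\]
By induction,
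\begin{equation}\label{bounded}
\|R[t_0,\dots,t_m]F\|\le(2\Lambda)^{m+1}\|F\|+C^{m+1}L^{m+C}e^{-c\ell}.
\end{equation}

Now let $F$ be arbitrary with $\|F\|=1$. Put $A=e^{c\ell/2}$, $F'=F\mathbf 1_{\{|F|\le A\}}$ and $F''=F-F'$. Apply \eqref{bounded} to $F'/A$. For the exponent $r_0'<2$ dual to $r_0$, we have $\|F''\|_{L^{r_0'}}\le A^{1-2/r_0'}$. By the Sobolev inequality, the $R(t_a)$ are uniformly bounded from $L^{r_0'}$ to $L^2$. So the contribution of $F''$ is absorbed after decreasing $c$.
\end{proof}

\subsection{Proof of Theorem \ref{resolvent}}
Apply Lemma \ref{divided} to a difference of order $M\ge1$, with $\ell=C_0M\log(L/M)$ and $C_0$ large. This choice is allowed if $L\ge C_1M$ with $C_1$ large. Put $x=M/L$. After division by $L^M$, the two terms in the lemma are at most $(Cx\log^2x)^M$ and $\frac12x^{M/2}$. Increasing $C_1$, we obtain
\begin{equation}\label{order}
L^{-M}\|R[t_0,\dots,t_M]\|\le(M/L)^{M/2}\qquad(L\ge C_1M).
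\end{equation}

Fix $m\ge1$, and put $M=4m$ and $T_k=2^kC_1M$ for $k\ge0$. Choose $M$ points $t_a$ whose $\tau_a$ are equally spaced, in increasing order, in $[1/(32T_k),1/(8T_k)]$. Let $P_k(\tau)=\sum_{j<M}p_{k,j}\tau^j$ interpolate $R$ at these points. Newton's formula and \eqref{order}, with $t$ as the last point, give
\[\|R(t)-P_k(\tau)\|\le4^{-km}\qquad\text{whenever }T_k\le L(t)\le4T_k.\]

A polynomial of degree less than $M$ which is bounded by $1$ on $[\frac14,\frac12]$ has coefficients at most $C^M$. Applying this in the variable $T_k\tau$, and using $\|R\|\le1$, we get
\[\|p_{0,j}\|\le C^mT_0^j,\qquad\|p_{k+1,j}-p_{k,j}\|\le C^m4^{-km}T_k^j.\]
Now sum the geometric series. For $j<m$, the $p_{k,j}$ converge to a limit $R_j$, with
\[\|R_j\|\le C^mT_0^j,\qquad\|R_j-p_{k,j}\|\le C^m4^{-km}T_k^j.\]
For $m\le j<M$ we get $\|p_{k,j}\|\le C^m2^{-km}T_k^j$. Therefore, for $T_k\le L(t)\le4T_k$,
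\[\Big\|R(t)-\sum_{j<m}R_j\tau^j\Big\|\le C^m2^{-km}\le(Cm\tau)^m.\]
For $L(t)<T_0$ the same inequality follows from the bounds on the $R_j$. Asymptotic expansions are unique, so the $R_j$ do not depend on $m$. Hence $R\in\cG$.

If $n=1$, fix $m$, take equally spaced nodes and $\ell=\epsilon L$ in Lemma \ref{divided}, and let $L\to\infty$. The divided difference tends to $R_m$. Since $\Lambda$ is now constant, $\|R_m\|\le(2\Lambda)^{m+1}$. \qed

\subsection{Proof of the main theorem}
The class $\cG$ is clearly stable under $g\mapsto(g-g_0)/\tau$. It is also stable under composition with any map $\Theta$ holomorphic near $g_0$.

To see this, let $g^{[m]}=\sum_{j<m}g_j\tau^j$. On a complex disk $|\tau|\le c/m$ this polynomial stays close to $g_0$, so $\Theta\circ g^{[m]}$ is bounded there. For $\tau\le c/2m$, Cauchy's estimates and the bound $\|\Theta(g)-\Theta(g^{[m]})\|\le C\|g-g^{[m]}\|$ give \eqref{gevrey} for $\Theta(g)$. For larger $\tau$, \eqref{gevrey} follows from the resulting bounds on the coefficients.

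We now run the Rellich--Kato reduction \cite[Chapter II]{Ka} within $\cG$. Let $A(t)\in\cG$ be self-adjoint, and consider an isolated eigenvalue of $A_0$ of finite multiplicity. Let $\Pi_0$ be its spectral projection, $\Pi$ the nearby Riesz projection of $A(t)$, and $Q=\Pi_0\Pi\Pi_0$ on the range of $\Pi_0$. The nearby eigenvalues of $A(t)$ are those of the Hermitian matrix
\[Q^{-1/2}\,\Pi_0A\Pi\Pi_0\,Q^{-1/2}.\]
This matrix is a holomorphic function of $A(t)$, so it lies in $\cG$.

The ordered eigenvalues of a Hermitian matrix in $\cG$ lie in $\cG$, by induction on its size. Indeed, subtract the mean of the eigenvalues. If the remainder has zero expansion, it is $O(e^{-cL})$ and we are done. Otherwise divide it by its leading power of $\tau$. The new constant term is nonzero and trace-free, so it has at least two distinct eigenvalues. The preceding reduction then splits the matrix into smaller ones.

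The projection $\iota_t\iota_t^*$ removes a set of volume $O(e^{-cL})$. By the Sobolev and H\"older inequalities, compressing $(\Delta+1)^{-1}$ by this projection changes it by $O(e^{-cL})$ in norm. So the $k$-th eigenvalue of $R(t)$, counted from $k=0$ in decreasing order, is
\[(1+\lambda_k(t^d))^{-1}+O(e^{-cL}).\]
The operator $R_0$ is compact, being a norm limit of compact operators. Its $k$-th eigenvalue is positive, because $\lambda_k$ stays bounded by Yoshikawa's theorem.

It follows that $(1+\lambda_k)^{-1}$, and hence $\lambda_k$, lies in $\cG$. Since $L=\frac2d\log|s|^{-1}$, this is the first assertion of Theorem \ref{main}. The second follows by taking $m=\lfloor\varepsilon\log|s|^{-1}\rfloor+1$.

If $n=1$, then $R(t)$ differs by $O(e^{-cL})$ from the convergent series $\sum R_j\tau^j$. By Rellich's theorem, the $k$-th eigenvalue of that series agrees, for small $\tau>0$, with a function analytic at $0$. This proves the last assertion. \qed

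\begin{proof}[Proof of Theorem \ref{lead}]
Combine Theorem \ref{limit} with the case $m=2$ of Theorem \ref{main}. The positivity of $\nu_k$ follows from Theorem \ref{cao}.
\end{proof}

\section{Applications and discussions}\label{s4}

\subsection{Explicit leading coefficients}
For a reduced fiber, no semistable reduction needs to be computed.

\begin{corollary}\label{reduced}
Suppose that $X_0=X_1+\dots+X_N$ is reduced. Put $V_i=\int_{X_i}\omega^n$ and $m_{ij}=X_i\cdot X_j\cdot[\omega]^{n-1}$. Then $\lambda_{k,1}/(\pi n)$, for $0\le k<N$, are the eigenvalues of $\sum_{i<j}m_{ij}(b_i-b_j)^2$ relative to $\sum V_ib_i^2$. In particular,
\[\lim_{s\to0}\prod_{k=1}^{N-1}\big(\lambda_k(s)\log|s|^{-1}\big)
=(\pi n)^{N-1}\frac{\sum_iV_i}{\prod_iV_i}\sum_T\prod_{\{i,j\}\in T}m_{ij},\]
where $T$ runs over the trees with vertex set $\{1,\dots,N\}$.
\end{corollary}

\begin{proof}
The heavy components map birationally onto the $X_i$. Given $b$, write $d^{-1}\mu^*\sum b_iX_i=\sum a_kD_k$. Then $a|_H=b$. By the projection formula, $(\sum a_kD_k)\cdot D_j\cdot[\beta]^{n-1}=0$ for $j\notin H$. So $a$ is a minimizer, and
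\[\cE_H(b)=-\Big(\sum a_kD_k\Big)^2\cdot[\beta]^{n-1}=-\frac1d\Big(\sum b_iX_i\Big)^2\cdot[\omega]^{n-1}=\frac1d\sum_{i<j}m_{ij}(b_i-b_j)^2.\]
Now apply Theorem \ref{lead} and the weighted matrix-tree theorem.
\end{proof}

For $n=1$, this evaluates the constant in the product formula of Dai and Yoshikawa \cite[Theorem 0.3]{DY}.

\begin{example}
Let $X_0=2E_0+E_1+\dots+E_4$ be a Kodaira fiber of type $I_0^*$ whose five components all have area $V$. The normalized base change of degree $2$ is semistable. Its dual graph is a star with four edges of conductance $1$, central mass $2V$ and outer masses $V$. Hence $\lambda_k(s)\log|s|^{-1}$ tends to $2\pi/V$ for $k=1,2,3$, and to $6\pi/V$ for $k=4$.
\end{example}

\subsection{What remains open}
We have not decided whether the series in Theorem \ref{main} can diverge when $n\ge2$. Our argument gives only the bound $C^mm!$ there, because of the factor $\ell$ in Proposition \ref{key}. We also do not determine the best exponent $\alpha$. Finally, the proof uses that the metrics are restrictions of one smooth form. It does not cover the K\"ahler--Einstein metrics discussed in \cite[\S3.2]{C1}.

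\end{document}
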